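\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\def\Tr{\operatorname{Tr}}
\def\Nm{\operatorname{N}}
\def\GL{\operatorname{GL}}
\def\ord{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Converse Theorems from Digit Sums]
{Converse Theorems for $\GL_n(\Ff_q)$ from the Digit Sums of Twisted Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Converse theorem, cuspidal representation, digit sum, Dirichlet
character, gamma factor, Gauss sum, Stickelberger's theorem}


\begin{abstract}
Using Stickelberger's theorem, we settle in every prime degree $n$ the
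question whether a cuspidal representation of $\GL_n(\Ff_q)$ is determined
by its central character and the gamma factors of its one-dimensional
twists. The answer is yes, except when $q=4$ and $n\ge 5$. For arbitrary $n$
and $q\ge 7$, we show that the answer is yes for every representation whose
defining character remains regular after the primes up to $2n+1$ are removed
from its order. Furthermore, for generic representations over a prime field
$\Ff_p$, we extend the known range from about $\sqrt p/2$ to
$cp/\log\log p$, and show that the statement fails for $n=2(p-1)$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $q=p^r$ be a prime power and let $n\ge 2$. A character $\chi$ of
$\Ff_{q^n}^*$ is called {\em regular} if its {\em conjugates}
$\chi,\chi^q,\ldots,\chi^{q^{n-1}}$ are distinct. By a theorem of Green
\cite{green}, the conjugacy classes of regular characters parametrize the
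irreducible cuspidal representations $\pi_\chi$ of $\GL_n(\Ff_q)$. The
central character of $\pi_\chi$ is the restriction of $\chi$ to $\Ff_q^*$.
For a character $\eta$ of $\Ff_q^*$, the gamma factor of
$\pi_\chi\times\eta$ is the Gauss sum of $\chi\cdot(\eta\circ\Nm)$, where
$\Nm$ is the norm to $\Ff_q$. This holds up to inverting the characters and
up to a factor that does not depend on $\chi$; see \cite{kondo,nien17}. We
call these $q-1$ sums the {\em twisted Gauss sums} of $\chi$.

We say that the {\em $n\times 1$ converse theorem} holds over $\Ff_q$ if any
two regular characters of $\Ff_{q^n}^*$ that agree on $\Ff_q^*$ and have the
same twisted Gauss sums are conjugate. The finite field analogue of Jacquet's
conjecture, proved by Nien \cite{nien14}, uses twists by $\GL_t(\Ff_q)$ for
all $t\le n/2$. The question of when $t=1$ is enough was studied by Nien and
Zhang, and by Yun in an appendix to their paper \cite{nz}. The main positive
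results are the following.

\begin{thm}\label{known}
{\em (\cite{nien14,nz})} The $n\times 1$ converse theorem holds over $\Ff_q$
if $n\le 3$, or if $q$ is prime and $n\le 5$, or if
$n<\frac{q-1}{2\sqrt q}+1$. In the last case it holds more generally for
irreducible generic representations.
\end{thm}

Nien and Zhang gave counterexamples with $n=6$, and proposed that the theorem
should survive on a restricted class of ``primitive'' representations. The
basic case is that of a prime degree $n$, where there is no field between
$\Ff_q$ and $\Ff_{q^n}$. To our knowledge this case has remained open outside
the ranges of Theorem~\ref{known} and some special cases.

In this paper we settle the case of prime degree for every $q$: the
$n\times 1$ converse theorem holds unless $q=4$ and $n\ge 5$, and then it
fails (Theorem~\ref{prime}). In composite degree we do not obtain a complete
classification. We prove the theorem for an explicit class of characters in
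every degree (Theorem~\ref{composite}); this class is our own, and we do not
claim that it is the one proposed in \cite{nz}. Over prime fields we also
enlarge the range found by Yun to one that is best possible up to a factor
$O(\log\log p)$ (Theorem~\ref{generic}).

Our starting point is the method that Ding, Wang and Xiang \cite{dwx} used to
construct skew Hadamard difference sets. Faced with a character sum that they
could not evaluate, they determined only its divisibility, by turning Gauss
sums into digit sums and analysing the carries in a modular addition. We
likewise discard everything about the twisted Gauss sums except their prime
ideal factorization. Twisting by $\eta$ amounts to adding a fixed digit in
every position, and the resulting changes in the digit sum turn out to
determine $\chi$. Stickelberger's theorem is also the main tool in \cite{nz}
for $n\le 5$. The use of $L(1,\psi)\ne 0$ to analyse identities between digit
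sums is classical; see Koblitz and Rohrlich \cite{kr} and Aoki \cite{aoki}.
The new step is to average over the twists against an auxiliary character,
which removes both the parity restriction in that argument and the ambiguity
between $p$th and $q$th powers.

We now fix notation and recall the facts on Gauss sums that we need (see
\cite{bew,lang}). Put
$$P=q-1,\qquad M=q^n-1,\qquad U=\tfrac1P\Zz/\Zz .$$
Write $e(z)=\exp(2\pi i z)$ and $\xi_k=e(1/k)$. Fix a prime $\mathfrak P$ of
$\Zz[\xi_M,\xi_p]$ above $p$, and let $\omega$ be the corresponding
Teichm\"uller character of $\Ff_{q^n}$. We label the characters of
$\Ff_{q^n}^*$ by the elements $x\in\frac1M\Zz/\Zz$, setting
$\chi_x=\omega^{-Mx}$ and
$$g(x)=\sum_{w\in\Ff_{q^n}^*}\chi_x(w)\,\xi_p^{\Tr(w)},$$
where $\Tr$ is the absolute trace. We call $x$ regular if $\chi_x$ is. The
conjugates of $x$ are the $q^ix$, and its twisted Gauss sums are the $g(x+u)$
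with $u\in U$. The characters $\chi_x$ and $\chi_y$ agree on $\Ff_q^*$ if and
only if $(M/P)(x-y)=0$. We write $\ord x$ for the order of $x$, and
$$x\approx y\quad\mbox{if}\quad g(x+u)=g(y+u)\ \mbox{ for all } u\in U.$$

We have $g(0)=-1$, $g(px)=g(x)$, and $|g(x)|=q^{n/2}$ for $x\ne 0$. For $t$
prime to $M$, the automorphism $\sigma_t$ that fixes $\xi_p$ and sends
$\xi_M$ to $\xi_M^t$ satisfies $\sigma_t(g(x))=g(tx)$. Finally, let
$\{x\}\in[0,1)$ denote the fractional part of $x$, and let $s(x)$ be the sum
of the base $p$ digits of $M\{x\}$. Stickelberger's theorem can be stated as
follows.

\begin{thm}\label{stick}
For every $x\in\frac1M\Zz/\Zz$,
$$\nu_{\mathfrak P}(g(x))=s(x)=(p-1)\sum_{i=0}^{rn-1}\{p^ix\}.$$
\end{thm}

Section~\ref{relations} extracts from Theorem~\ref{stick} one linear relation
for each suitable pair of Dirichlet characters. We apply these relations to
prime degrees in Section~\ref{primedegree} and to arbitrary degrees in
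Section~\ref{compositedegree}, where we also give counterexamples.
Section~\ref{primefields} treats generic representations over prime fields by
counting carries. A lemma on primitive characters is proved in the Appendix.

\section{A Family of linear relations from Stickelberger's theorem}
\label{relations}

Let $B(z)=\{z\}-\frac12$ for $z\notin\Zz$, and let $B(z)=0$ for $z\in\Zz$.
Then
\begin{equation}\label{fourier}
B(z)=-\frac1{2\pi i}\sum_{m\ne 0}\frac{e(mz)}{m}.
\end{equation}
Here and below, a sum over $m\neq 0$ is the limit of the sums over
$0<|m|\le T$. This limit exists whenever the numerator is periodic in $m$.

\begin{lemma}\label{digits}
Let $x$ be regular and $x\approx y$. Then for all $t$ prime to $M$ and all
$u\in U$,
\begin{equation}\label{digiteq}
\sum_{i=0}^{rn-1}B(p^i(tx+u))=\sum_{i=0}^{rn-1}B(p^i(ty+u)).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\sigma_t$ to $g(x+t^{-1}u)=g(y+t^{-1}u)$ gives $g(tx+u)=g(ty+u)$.
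Since $x\notin U$, we have $tx+u\ne 0$. Comparing absolute values, we see
that $ty+u\ne 0$ as well. The claim now follows from Theorem~\ref{stick}.
\end{proof}

Let $\alpha$ be a primitive Dirichlet character whose conductor $f$ divides
$M$, and let $\lambda$ be a Dirichlet character modulo $P$. Thus
$\lambda(m)=0$ when $\gcd(m,P)>1$. We call the pair $(\alpha,\lambda)$
{\em admissible} if the product $\psi=\alpha\lambda$ satisfies
$$\psi(-1)=-1\quad\mbox{and}\quad\psi(p)=1 .$$
For such a pair and $z\in\frac1M\Zz/\Zz$, define
$$R(z)=\frac1{\varphi(M)}\sum_{t\in(\Zz/M\Zz)^*}\overline{\alpha}(t)e(tz),
\qquad
\Gamma(z)=\sum_{m\ne 0}\frac{\lambda(m)R(mz)}{m}.$$

\begin{prop}\label{gamma}
Let $(\alpha,\lambda)$ be admissible.
\begin{enumerate}
\item If $x$ is regular and $x\approx y$, then $\Gamma(x)=\Gamma(y)$.
\item If $f$ does not divide $\ord z$, then $\Gamma(z)=0$.
\item There is a constant $C\ne 0$ such that $\Gamma(k/f)=C\alpha(k)$ for
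all $k$ prime to $f$.
\item If $q$ is odd, then $\Gamma(z+\frac12)=-\Gamma(z)$.
\item If $3\nmid f$, $\ord z=f$, and $w\in\frac1M\Zz/\Zz$ has order $3$, then
$$\Gamma(z+w)=\tfrac12(\psi(3)-1)\Gamma(z).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\lambda$ has period $P$, we may write
$\lambda(m)=\sum_{u\in U}a(u)e(mu)$. By (\ref{fourier}),
$$\sum_{u\in U}a(u)B(p^i(tx+u))
=-\frac{\lambda(p)^i}{2\pi i}\sum_{m\ne 0}\frac{\lambda(m)e(mp^itx)}{m}.$$
Multiply by $\overline\alpha(t)$, average over $t$, and use
$R(pz)=\alpha(p)R(z)$. The right side becomes
$-\psi(p)^i\Gamma(x)/(2\pi i)$, and $\psi(p)=1$. Thus the same operations
turn (\ref{digiteq}) into $rn\,\Gamma(x)=rn\,\Gamma(y)$.

(2) The value $e(tmz)$ depends only on $t$ modulo $\ord z$, while $\alpha$ is
nontrivial on the units congruent to $1$ modulo $\ord z$. Hence $R(mz)=0$ for
all $m$.

(3) Let $\tau=\sum_{t\bmod f}\overline\alpha(t)e(t/f)$. Since $\alpha$ is
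primitive, $\tau\ne 0$ and $R(mk/f)=\alpha(mk)\tau/\varphi(f)$ for every
integer $m$. As $\psi$ is odd, it follows that
$$\Gamma(k/f)=\frac{2\tau L(1,\psi)}{\varphi(f)}\,\alpha(k),$$
and $L(1,\psi)\neq 0$ by Dirichlet's theorem.

(4) Both $P$ and $M$ are even, so only odd $m$ and odd $t$ contribute.

(5) The residues of $t$ modulo $f$ and modulo $3$ are independent. Hence
$R(m(z+w))$ equals $R(mz)$ if $3\mid m$, and $-\frac12R(mz)$ otherwise. By
the computation in (3), the terms of $\Gamma(z)$ with $3\mid m$ add up to
$\frac13\psi(3)\Gamma(z)$. Therefore
$\Gamma(z+w)=-\frac12\Gamma(z)+\frac32\cdot\frac13\psi(3)\Gamma(z)$.
\end{proof}

The next lemma explains why $q=4$ is special.

\begin{lemma}\label{lambda}
Let $\alpha$ be a primitive character of conductor dividing $M$, with
$\alpha(q)=1$. Assume that $q\ge 5$, or that $q\le 3$ and $\alpha$ is odd.
Then $(\alpha,\lambda)$ is admissible for some $\lambda$.
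\end{lemma}

\begin{proof}
If $q\le 3$, take $\lambda$ principal. Let $q\ge 5$. Then $p$ has order $r$
modulo $P$. Also $-1$ is not a power of $p$ modulo $P$, because
$p^{r-1}+1<P$. So $\lambda(-1)$ can be any sign and, independently,
$\lambda(p)$ can be any $r$th root of unity. Since $\alpha(p)^r=1$, the lemma
follows.
\end{proof}

Lemma~\ref{lambda} and parts (1)--(3) of Proposition~\ref{gamma} give the
following.

\begin{cor}\label{order}
Let $x$ be regular and $x\approx y$. Let $\alpha$ be as in
Lemma~\ref{lambda}, with conductor $\ord x$. Then $\ord x$ divides $\ord y$.
If moreover $y=cx$ with $c$ prime to $\ord x$, then $\alpha(c)=1$.
\end{cor}

We will use one more piece of notation. For a prime power $\ell^k$, let
$K_\ell$ be the kernel of $(\Zz/\ell^k\Zz)^*\to(\Zz/\ell^{k-1}\Zz)^*$. It has
order $\ell-1$ if $k=1$ and order $\ell$ otherwise. A character modulo
$\ell^k$ is primitive if and only if it is nontrivial on $K_\ell$. Primitive
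characters modulo $N$ exist if and only if $N\not\equiv 2\pmod 4$.

\section{The Converse theorem in prime degree}\label{primedegree}

In this section $n\ge 5$ is a prime; the degrees $2$ and $3$ are covered by
Theorem~\ref{known}. Let $n^v$ be the exact power of $n$ dividing $P$. Then
$$M/P=M_1\ \mbox{ if } v=0,\qquad M/P=nM_1\ \mbox{ if } v\ge 1,$$
where $M_1$ is odd and prime to $nP$. The order of $q$ modulo each prime
$\ell\mid M_1$ is $n$, so that $\ell\equiv 1\pmod{2n}$. We need the following
lemma, whose proof is in the Appendix.

\begin{lemma}\label{separate}
Let $N_1>1$ divide $M_1$. Let $N=N_1$, or let $v\ge1$ and $N=N_1n^{v+1}$.
Then the set $\Psi(N)$ of odd primitive characters $\alpha$ modulo $N$ with
$\alpha(q)=1$ is not empty. If $\alpha(c)=1$ for all $\alpha\in\Psi(N)$, then
$c$ is a power of $q$ modulo $N$.
\end{lemma}

We can now prove our first main result.

\begin{thm}\label{prime}
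Let $n\ge 5$ be a prime. The $n\times 1$ converse theorem holds over $\Ff_q$
if and only if $q\ne 4$.
\end{thm}

\begin{proof}
Let $q\ne 4$, and let $x$, $y$ be regular with $x\approx y$ and
$(M/P)(x-y)=0$. Adding the same element of $U$ to $x$ and $y$ affects neither
the hypotheses nor the conclusion. So we may assume that
$$x=x_1+x_0,\qquad y=y_1+x_0+d,$$
where the orders of $x_1$ and $y_1$ divide $M_1$, and where
\begin{itemize}
\item $x_0=0$, or $v\ge 1$ and $\ord x_0=n^{v+1}$;
\item $d=0$, or $v\ge 1$ and $\ord d=n$.
\end{itemize}
Note that $d\in U$ in either case.

Suppose first that $x_1=y_1=0$. Then $x_0\ne 0$, since $x$ is regular. So
$Px$ has order $n$ and $P^2x=0$. It follows that $q^ix=x+iPx$, and these
conjugates run through $x+\frac1n\Zz$. Thus $y$ is one of them.

By symmetry we may now assume that $x_1\ne 0$. Put $N=\ord x$.
Corollary~\ref{order}, applied with a character in $\Psi(N)$, shows that
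$\ord x_1$ divides $\ord y_1$. In particular $y_1\neq 0$. Next apply the
corollary to the pair $(y,x)$ if $x_0\ne 0$, and to the pair $(y-d,x-d)$ if
$x_0=0$. This shows that $\ord y_1$ divides $\ord x_1$. Hence
$\ord x_1=\ord y_1$.

We claim that $\ord y=N$. This is clear unless $x_0=0$ and $d\neq 0$. In that
case $x-d$ has order $Nn$ and $y-d$ has order $N$. Multiply a character in
$\Psi(N)$ by a nontrivial even character modulo $n$, which exists because
$n\ge5$. The product is odd and primitive modulo $Nn$, and it is trivial at
$q$ because $q\equiv 1\pmod n$. Corollary~\ref{order} for the pair
$(x-d,y-d)$ then gives $Nn\mid N$, which is absurd.

Thus $y=cx$ with $c$ prime to $N$. By Corollary~\ref{order}, $\alpha(c)=1$
for all $\alpha\in\Psi(N)$. By Lemma~\ref{separate}, $y$ is a conjugate of
$x$.

Finally let $q=4$, and put $Q=2^n$, so that $\Ff_{q^n}=\Ff_{Q^2}$. Let $\chi$
be any nontrivial character of order dividing $Q+1$. It is trivial on
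$\Ff_Q^*$. The sum of $(-1)^{\Tr(w)}$ over a coset of $\Ff_Q^*$ equals $Q-1$
for the trivial coset and $-1$ for the others. So the Gauss sum of $\chi$
equals $Q$. Now $(Q+1)/3$ is prime to $3$. Hence the $(Q-2)/3$ nontrivial
characters of order dividing $(Q+1)/3$ are regular and trivial on $\Ff_4^*$.
Their twists are nontrivial and have order dividing $Q+1$, so all their
twisted Gauss sums equal $Q$. Since $(Q-2)/3>n$, they are not all conjugate.
\end{proof}

\begin{cor}
Let $n$ be a prime and $q\ne 4$. Let $\pi$ and $\pi'$ be irreducible cuspidal
representations of $\GL_n(\Ff_q)$ with the same central character. If
$\pi\times\eta$ and $\pi'\times\eta$ have the same gamma factor for every
character $\eta$ of $\Ff_q^*$, then $\pi\cong\pi'$.
\end{cor}

\section{The Converse theorem in arbitrary degree}\label{compositedegree}

In this section $n\ge 2$ is arbitrary. Every $x$ is uniquely a sum of an
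element whose order involves only primes $\ell>2n+1$ and an element whose
order involves only primes $\ell\le 2n+1$. We call the first summand the
{\em large part} of $x$.

\subsection{Characters with regular large part}

The large primes will let us choose a character freely at all the other
primes.

\begin{lemma}\label{reservoir}
Let $N_0$ be a divisor of $M$ with no prime factor $\le 2n+1$, and assume
that $q$ has order $n$ modulo $N_0$. Let $\zeta$ be an $n$th root of unity,
and let $\gamma$ be a character modulo $N_0$. Then there is a character
$\alpha_0$ modulo $N_0$ such that $\alpha_0(q)=\zeta$ and both $\alpha_0$ and
$\alpha_0\gamma$ are primitive.
\end{lemma}

\begin{proof}
Start with any $\alpha_0$ such that $\alpha_0(q)=\zeta$. Let $\ell^k$ exactly
divide $N_0$. We may multiply the $\ell$-component of $\alpha_0$ by any
character modulo $\ell^k$ that is trivial at $q$. Such characters have
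$$[K_\ell:K_\ell\cap\langle q\rangle]\ge(\ell-1)/n>2$$
different restrictions to $K_\ell$. At most two of these restrictions make
$\alpha_0$ or $\alpha_0\gamma$ trivial on $K_\ell$. Choose one of the others
for each $\ell$.
\end{proof}

The next theorem needs no assumption on central characters.

\begin{thm}\label{composite}
Let $q\ge 7$ and $n\ge 2$. If the large part of $x$ is regular and
$x\approx y$, then $y$ is a conjugate of $x$.
\end{thm}

\begin{proof}
If necessary we add $\frac12$ to both $x$ and $y$, so that $N=\ord x$ is not
congruent to $2$ modulo $4$. Write $N=N_0N_1$, where $N_0$ is the order of
the large part. By Lemma~\ref{reservoir}, every primitive character $\beta$
modulo $N_1$ extends to a primitive character $\alpha=\alpha_0\beta$ modulo
$N$ with $\alpha(q)=1$. So $N\mid\ord y$ by Corollary~\ref{order}. In
particular, the large part of $y$ is regular.

Put $\delta=\frac12$ if $\ord y\equiv2\pmod 4$, and $\delta=0$ otherwise. The
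same argument for the pair $(y+\delta,x+\delta)$ shows that $\ord(y+\delta)$
divides $\ord(x+\delta)$. If $\delta=\frac12$, then $N$ and $\ord(y+\delta)$
are both odd. In either case we obtain $\ord(y+\delta)=N$. Thus
$y=cx+\delta$ with $c$ prime to $N$. Parts (1), (3) and (4) of
Proposition~\ref{gamma} now give
\begin{equation}\label{sign}
\alpha(c)=e(\delta)\quad\mbox{for every primitive $\alpha$ modulo $N$ with
$\alpha(q)=1$.}
\end{equation}

Let $\gamma$ be a character modulo $N_0$ with $\gamma(q)=1$. By
Lemma~\ref{reservoir} we may apply (\ref{sign}) to two characters of the form
$\alpha_0\beta$ and $\alpha_0\gamma\beta$. Hence $\gamma(c)=1$. So $c$ is a
power of $q$ modulo $N_0$. After replacing $y$ by a conjugate, we may assume
that $c\equiv 1\pmod{N_0}$. Then (\ref{sign}) says that
\begin{equation}\label{sign1}
\beta(c)=e(\delta)\quad\mbox{for every primitive $\beta$ modulo $N_1$.}
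\end{equation}

Let $\ell^k$ exactly divide $N_1$. By (\ref{sign1}), all primitive characters
modulo $\ell^k$ take the same value at $c$. If $c\not\equiv 1\pmod{\ell^k}$,
then no value is taken at $c$ by more than half of all characters. The
primitive characters make up more than half unless $\ell^k=3$ or $\ell=2$. If
$\ell=2$, then $k\ge2$, and every character modulo $2^{k-1}$ is a quotient of
two primitive ones; so $c\equiv 1\pmod{2^{k-1}}$.

Consequently $y$ arises from $x$ by some of the following operations:
\begin{itemize}
\item negating the component $w$ of order $3$, when $3$ exactly divides $N$;
\item adding $\frac12$, when $4\mid N$ and $c\equiv 1+2^{k-1}\pmod{2^k}$;
\item adding $\delta=\frac12$, when $N$ is odd.
\end{itemize}
Each operation contributes a factor $-1$ to $\beta(c)e(\delta)$, and this
product is $1$ by (\ref{sign1}). The last two operations exclude each other.
Therefore either $y=x$, and we are done, or $q$ is odd and
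$$x=z+w,\qquad y=z-w+\tfrac12,$$
where $\ord w=3$ and $\ord z=N/3$ is prime to $3$.

It remains to rule out the second possibility. By Lemmas~\ref{reservoir}
and~\ref{lambda}, there is an admissible pair $(\alpha,\lambda)$ in which
$\alpha$ has conductor $N/3$. For any such pair, Proposition~\ref{gamma}
gives $\Gamma(z)\ne0$ and
$$\tfrac12(\psi(3)-1)\Gamma(z)=\Gamma(x)=\Gamma(y)
=-\tfrac12(\psi(3)-1)\Gamma(z).$$
So $\psi(3)=1$, and in particular $3\nmid P$. We are free to multiply
$\lambda$ by any character modulo $P$ that is trivial at $-1$ and at $p$.
Hence $3\equiv\pm p^i\pmod P$ for some $0\le i<r$. Now $p\ge 5$, since $q$ is
odd and $3\mid M$. Thus $p^i\ne3$ and $p^i\le q/5$. The only remaining option
is $p^i=q-4$, which forces $q\le 5$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{composite} holds whenever $\ord x$ is
divisible by a prime $\ell>2n+1$ modulo which $q$ has order $n$. Every prime
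factor of the cyclotomic value $\Phi_n(q)$ is of this kind, except possibly
$n+1$, $2n+1$ and the divisors of $n$. If $Z$ is what remains of $\Phi_n(q)$
when these primes are removed, then the theorem covers all but a fraction at
most $1/Z$ of the characters of $\Ff_{q^n}^*$.
\end{remark}

\subsection{Two counterexamples}

The first example below shows that ``prime'' cannot be weakened to ``odd'' in
Theorem~\ref{prime}. The second shows that the hypothesis on the large part
cannot be dropped from Theorem~\ref{composite}.

\begin{prop}\label{examples}
The $n\times1$ converse theorem fails for $(q,n)=(2,33)$ and for
$(q,n)=(7,780)$.
\end{prop}

\begin{proof}
We first find $x$ and $y$ that satisfy (\ref{digiteq}), using the relation
\begin{equation}\label{distribution}
\sum_{b=1}^{\ell-1}B(z+b/\ell)=B(\ell z)-B(z).
\end{equation}

For $q=2$, take $x=\frac17+\frac1{23}$ and $y=-\frac17+\frac1{23}$. The
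powers of $2$ modulo $161$ are the $33$ units that are squares modulo both
$7$ and $23$. Let $F(a,b)=\sum_{i=0}^{32}B(2^i(a/7+b/23))$, where $7\nmid a$
and $23\nmid b$. Since $23$ is a square modulo $7$, (\ref{distribution})
gives $F(a,b)+F(a,-b)=0$. Since $B$ is odd, it follows that $F(-a,b)=F(a,b)$.
This is (\ref{digiteq}).

For $q=7$, take $x=\frac1{131}+\frac1{13}$ and $y=-\frac1{131}+\frac1{13}$.
Here $7$ has order $12$ modulo $13$ and order $65$ modulo $131$. So $x$ and
$y$ are regular of degree $780$. Moreover $13$ is a square modulo $131$, and
$13u=u$ for $u\in U$. By (\ref{distribution}), both sides of (\ref{digiteq})
vanish.

In both cases $\chi_x$ and $\chi_y$ are trivial on $\Ff_q^*$. They are not
conjugate, because $-1$ is a nonsquare modulo $7$ and modulo $131$. Fix
$u\in U$ and put $\rho=g(x+u)/g(y+u)$. By (\ref{digiteq}) and
Theorem~\ref{stick}, $\rho$ is a unit. All its conjugates have absolute value
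$1$, so it is a root of unity. It lies in $\Qq(\xi_M)$ because the two
characters agree on $\Ff_p^*$, and it is fixed by $\sigma_p$. Hence its order
divides $2(p-1)$.

Finally, $x-y$ has prime order $\ell$, where $\ell=7$ in the first case and
$\ell=131$ in the second. So $g(x+u)\equiv g(y+u)\pmod{1-\xi_\ell}$, and
$\rho$ is congruent to $1$ modulo a prime above $\ell$. Since
$\ell\nmid 2(p-1)$, we conclude that $\rho=1$.
\end{proof}

\section{Generic representations over prime fields}\label{primefields}

In this section $q=p\ge 7$ is a prime. By a {\em parameter} of size $n$ we
mean a multiset $\bx$ of $n$ elements of $\Qq/\Zz$, all of order prime to
$p$, that is stable under multiplication by $p$. Parameters of size $n$
correspond to the irreducible generic representations of $\GL_n(\Ff_p)$, and
the orbits of $\bx$ correspond to the cuspidal support. Choose the
Teichm\"uller characters of all extensions of $\Ff_p$ compatibly, and put
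$$G(\bx)=\prod_{O}\bigl(-g(x_O)\bigr).$$
Here $O$ runs over the orbits in $\bx$ with multiplicity, $x_O\in O$, and the
Gauss sum is taken over the field of order $p^{|O|}$. Gamma factors are
multiplicative. So, with the same normalization as in Section~\ref{intro},
the gamma factors of the one-dimensional twists are the numbers $G(\bx+u)$,
$u\in U$; see \cite{nz}. Yun's theorem says that they determine $\bx$ when
$n<\frac{p-1}{2\sqrt p}+1$.

We write $\|z\|$ for the distance from $z$ to the nearest integer.

\begin{lemma}\label{spread}
There is an absolute constant $C_0$ with the following property. For every
$N\ge 2$, the proportion of units $k$ modulo $N$ such that $\|k/N\|<1/P$ is
at most $C_0(\log\log p)/p$.
\end{lemma}

\begin{proof}
The proportion is at most $2A/\varphi(N)$, where $A$ is the number of
positive integers less than $N/P$ and prime to $N$. If $N\le P^2$, use
$A\le N/P$ and $N/\varphi(N)=O(\log\log p)$. If $N>P^2$, inclusion--exclusion
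gives $A\le\varphi(N)/P+D$, where $D$ is the number of divisors of $N$. In
this case $D/\varphi(N)=O(N^{-1/2})=O(1/P)$.
\end{proof}

\begin{thm}\label{generic}
There is an absolute constant $c>0$ such that the following holds for every
prime $p\ge 7$. If $\bx$ and $\by$ are parameters of size
$n\le cp/\log\log p$ and $G(\bx+u)=G(\by+u)$ for all $u\in U$, then
$\bx=\by$. For $n=2(p-1)$ this conclusion is false, even for representations
with trivial central character.
\end{thm}

\begin{proof}
Let $M'$ be the least common multiple of $P$ and the orders of the elements
of $\bx$ and $\by$. Let $t$ be a unit modulo $M'$. Applying $\sigma_t$ and
Theorem~\ref{stick}, we get
$$\sum_{x\in\bx}\{tx+j/P\}=\sum_{y\in\by}\{ty+j/P\},\qquad 0\le j<P.$$
The left side equals
$$\sum_{x\in\bx}\{tx\}+\frac{nj}P-\#\{x\in\bx:\{tx\}\ge 1-j/P\}.$$
The last term is the number of carries produced by adding the digit $j$ in
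every position. Comparing with the case $j=0$, we see that $t\bx$ and $t\by$
produce the same number of carries for every $j$. Therefore each interval
$[j/P,(j+1)/P)$ contains as many points of $t\bx$ as of $t\by$.

Assume that $\bx\ne\by$. Cancel the elements common to both multisets, which
preserves the last property, and take a remaining $x\in\bx$. For each
remaining $y\in\by$ we have $x-y\neq 0$. As $t$ varies, $t(x-y)$ is uniformly
distributed over the elements of order $\ord(x-y)$. If $c<1/C_0$, then
Lemma~\ref{spread} shows that some $t$ satisfies $\|t(x-y)\|\ge 1/P$ for all
these $y$. For this $t$, the interval containing $tx$ contains no point of
$t\by$. This contradiction proves the first assertion.

For the second, let $z\in U\setminus\{0\}$ and put
$A_z=\{w\in\Qq/\Zz:Pw=z\}$. This set has $P$ elements and does not contain
$0$. It is stable under multiplication by $p$ and under translation by $U$.
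Let $\bx_z$ be the multiset union of $A_z$ and $-A_z$. This is a parameter of
size $2P$ with trivial central character, and $\bx_z+u=\bx_z$ for all
$u\in U$. The Gauss sums of two opposite orbits $O$ and $-O$ have product
$\pm p^{|O|}$. Hence
$$G(\bx_z+u)=G(\bx_z)=\pm p^{P}\quad\mbox{for all }u\in U.$$
There are $P/2\ge 3$ distinct parameters $\bx_z$, so two of them have the
same sign.
\end{proof}

\section{Appendix}\label{appendix}

Here we prove Lemma~\ref{separate}, in the notation of
Section~\ref{primedegree}. Let $X$ be the group of all characters modulo $N$
that are trivial at $q$.

\begin{lemma}\label{quotient}
For every even $\gamma\in X$, there is an $\alpha\in\Psi(N)$ such that
$\alpha\gamma\in\Psi(N)$.
\end{lemma}

\begin{proof}
Let $\ell^k$ exactly divide $N$, and let $\gamma_\ell$ be the
$\ell$-component of $\gamma$. Let $W$ be the group of pairs
$(\zeta,\varepsilon)$ with $\zeta^n=1$ and $\varepsilon=\pm1$. The order of
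$q$ modulo $\ell^k$ is the odd number $n$. So the map
$$\alpha_\ell\longmapsto(\alpha_\ell(q),\alpha_\ell(-1))$$
sends the characters modulo $\ell^k$ onto $W$. Let $W_\ell$ be the image of
those $\alpha_\ell$ for which both $\alpha_\ell$ and $\alpha_\ell\gamma_\ell$
are primitive. We must show that the product of the sets $W_\ell$ contains
$(1,-1)$.

If $k=1$, only the characters $1$ and $\gamma_\ell^{-1}$ are excluded, so
$|W_\ell|\ge 2n-2$. If $k\ge 2$ and $\ell\ne n$, then $K_\ell$ has order
$\ell$ and meets $\langle q,-1\rangle$ trivially. The restriction of
$\alpha_\ell$ to $K_\ell$ can then be chosen independently of its image in
$W$, so $W_\ell=W$. If $\ell=n$, then $k=v+1$ and $K_\ell=\langle q\rangle$.
At most two values of $\alpha_\ell(q)$ are excluded, so $|W_\ell|\ge 2n-4$.
In particular, no $W_\ell$ is empty.

Suppose that $N$ has two distinct prime factors $\ell$ and $\ell'$. Since
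$n\ge 5$,
$$|W_\ell|+|W_{\ell'}|\ge 4n-6>|W|.$$
Hence $W_\ell W_{\ell'}=W$, and the product of all the sets is $W$.

Otherwise $N=\ell^k$, and $\ell\ne n$ because $N_1>1$. If $k\ge2$, we have
seen that $W_\ell=W$. If $k=1$, the excluded characters $1$ and $\gamma^{-1}$
are even, so $(1,-1)\in W_\ell$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{separate}.}
Taking $\gamma=1$ in Lemma~\ref{quotient} shows that $\Psi(N)$ is not empty.
The group generated by $\Psi(N)$ therefore contains an odd character. By the
same lemma it contains every even character in $X$, so it equals $X$. Hence
an element $c$ at which all characters of $\Psi(N)$ are trivial lies in the
subgroup generated by $q$. \qed

\end{document}
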